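\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\begin{document}
\title{A counting proof of dimension preservation for projections of $(\times m,\times n)$-invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m$ and $n$ be multiplicatively independent. Hochman and Shmerkin showed that every non-principal projection of the product of a $\times m$-invariant and a $\times n$-invariant measure has the expected dimension. The same was proved for $(\times m,\times n)$-invariant Bernoulli measures by Ferguson, Fraser and Sahlsten, and for Gibbs measures by Almarza, in both cases by constructing a CP-chain. We give a short proof of Almarza's theorem by counting words. It uses neither CP-chains nor the Gibbs property, and it applies to every ergodic $(\times m,\times n)$-invariant measure. We also give a short, independent proof that Gibbs measures generate an ergodic CP-chain, and we identify the chain.
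\end{abstract}

\section{Introduction}
By Marstrand's theorem, almost every projection of a planar set or measure has the largest dimension it can have. When the measure comes from a dynamical system, one hopes to name the exceptional directions. Identify $\TT^2$ with $[0,1)^2$, write $T_m$ for multiplication by $m$ on $\TT$, and let $\Pi_{2,1}$ be the set of orthogonal projections of the plane onto lines, with $\pi_1,\pi_2$ the two coordinate projections. The following result of Hochman and Shmerkin settled a conjecture of Furstenberg.

\begin{theorem}[Theorem 1.3 of \cite{HS}]
If $\log m/\log n\notin\QQ$, $\mu$ is $T_m$-invariant and $\nu$ is $T_n$-invariant, then $\dim\pi(\mu\times\nu)=\min\{1,\dim(\mu\times\nu)\}$ for every $\pi\in\Pi_{2,1}\setminus\{\pi_1,\pi_2\}$.
\end{theorem}

These products are particular invariant measures for $T_{m,n}=T_m\times T_n$. Ferguson, Fraser and Sahlsten \cite{FFS} obtained the same conclusion for $T_{m,n}$-invariant measures whose pairs of digits are independent, and Almarza \cite{Alm} obtained it when the digits follow a \emph{Gibbs measure}. By this we mean a shift-invariant measure $\PP$ on a topologically transitive subshift of finite type $\Gamma$ such that, for some H\"older function $\phi$ and constants $K$ and $P$,
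\begin{equation}\label{gibbs}
K^{-1}\leq\frac{\PP[\omega_1\dots\omega_k]}{\exp\big(\sum_{i<k}\phi(T^i\omega)-kP\big)}\leq K\qquad(\omega\in\Gamma,\ k\geq1),
\end{equation}
where $T$ is the shift. Almarza first shows that such a measure generates an ergodic CP-chain, in the sense of Furstenberg \cite{Fur}, and then applies the projection theory for CP-chains developed in \cite{HS}.

We prove both of his results, independently of each other. For the projection theorem, ergodicity turns out to be enough.

\begin{theorem}\label{main}
Let $m,n\geq2$ with $\log m/\log n\notin\QQ$, and let $\mu$ be an ergodic $T_{m,n}$-invariant probability measure on $\TT^2$, for instance the push-forward of a Gibbs measure. For every $\pi\in\Pi_{2,1}\setminus\{\pi_1,\pi_2\}$ the measure $\pi\mu$ is exact dimensional and
$$\dim\pi\mu=\min\{1,\dim\mu\}.$$
\end{theorem}

\begin{theorem}\label{chain}
If, in addition, $\mu$ is the push-forward of a Gibbs measure, then $\mu$ generates an ergodic CP-chain. Its measure component is the law of the random measure (\ref{Phi}).
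\end{theorem}

The difficulty in \cite{Alm} is that zooming into a point reads its two expansions at different speeds, so one must understand the joint statistics of distant blocks of digits. For Theorem \ref{main} we do not determine these statistics. We show that the blocks which project badly are exponentially few. A point that used them often could therefore be described more briefly than the dimension of $\mu$ allows.

Combining a discrete Marstrand estimate at one fixed scale with an irrational rotation is the method of Peres and Shmerkin \cite{PS}. It was applied to carpets in \cite{FJS}, and Glasscock, Moreira and Richter \cite{GMR} used it to give a combinatorial proof of Furstenberg's conjecture for sets. The idea that an exponentially strong estimate on typical words can be passed to an arbitrary ergodic measure appears in the work of Jordan and Rapaport \cite{JR} on self-similar sets, where the estimate is Shmerkin's $L^q$ theorem. Here it is Kaufman's elementary averaging argument \cite{Kau}. More recent projection theorems for diagonal systems \cite{BKPW,Pyo} concern Bernoulli measures and use local entropy averages. We have not found the general ergodic case in the literature.

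For Theorem \ref{chain} we keep the plan of \cite{Alm}, which is to split the magnified measure into two factors and then take a double ergodic average. What is new is that one telescoping sum of mutual informations gives the splitting. It also shows that the chain has the product form found in \cite{FFS} for Bernoulli measures.

Section \ref{secsetting} fixes the symbolic notation and recalls the formula for $\dim\mu$. Section \ref{secproj} contains the whole proof of Theorem \ref{main}. Section \ref{secgibbs} proves two lemmas on Gibbs measures, from which Theorem \ref{chain} is deduced in Section \ref{secchain}.

\section{The symbolic setting and dimension}\label{secsetting}
\subsection{Digits}
Exchanging the coordinates if necessary, assume $m<n$. Then $\alpha=\log m/\log n$ is an irrational number in $(0,1)$. Let $\Lambda=\{0,\dots,m-1\}$, $\Lambda'=\{0,\dots,n-1\}$ and $\Omega=(\Lambda\times\Lambda')^\ZZ$, with shift $T$. For $\omega\in\Omega$ write $\omega_i=(x_i,y_i)$, $x_i^j=x_i\dots x_j$, and so on, and put
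$$X=\sum_{i\geq1}x_im^{-i},\qquad Y=\sum_{i\geq1}y_in^{-i}.$$
For words $a$ over $\Lambda$ and $b$ over $\Lambda'$, we write $0.a$ and $0.b$ for the numbers with these digits in base $m$ and base $n$, respectively.

The digits of a $\mu$-distributed point of $[0,1)^2$ form a stationary ergodic process. Let $\PP$ be the law on $\Omega$ of its two-sided extension, so that $(X,Y)$ has law $\mu$. For a word $v$, $\PP(v)$ is the probability of seeing $v$ at a given position.

If $\mu$ is the push-forward of a Gibbs measure, which is ergodic, then $\PP$ is itself Gibbs. Indeed, the event that $x$ is eventually $m-1$ is invariant. If it is not null, stationarity forces $x\equiv m-1$, and we may relabel this digit as $0$ without changing $\mu$. The same holds for $y$. After that, the coding sequence is almost surely the sequence of digits of its image.

\subsection{Dimension of measures}
A measure $\nu$ is \emph{exact dimensional}, with $\dim\nu=d$, if $\log\nu(B(z,\rho))/\log\rho\to d$ as $\rho\to0$ for $\nu$-a.e.\ $z$. The lower limit of this ratio is almost everywhere at least $\gamma$ if and only if every Borel set of positive measure has Hausdorff dimension at least $\gamma$ \cite[Proposition 10.2]{Fal}.

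Let $h$ and $h_1$ be the entropies of the processes $(\omega_i)$ and $(x_i)$, and set
$$d_1=\frac{h_1}{\log m},\qquad d_2=\frac{h-h_1}{\log n},\qquad d=d_1+d_2.$$
Note that $d_1,d_2\in[0,1]$. We use the classical Ledrappier--Young formula for $T_{m,n}$.

\begin{theorem}[{\cite[Lemma 3.1]{KP}; see also \cite[Theorem 2.11]{FH}}]\label{LY}
Every ergodic $T_{m,n}$-invariant measure $\mu$ is exact dimensional, with $\dim\mu=d$.
\end{theorem}

\section{Proof of the projection result}\label{secproj}
Up to a linear change of coordinate on the line, $\pi\mu$ is the law of $Z=X+sY$ for some $s\neq0$. Since $\pi$ is Lipschitz and takes values in a line, the upper local dimension of $\pi\mu$ is almost everywhere at most $\min\{1,d\}$. So it suffices to prove that
\begin{equation}\label{goal}
\PP(Z\in E)>0\quad\Longrightarrow\quad\dim E\geq\min\{1,d\}
\end{equation}
for Borel sets $E\subseteq\RR$. We zoom in by steps of a fixed large size, and argue as follows.
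\begin{enumerate}
\item At most steps, the new digits are typical words, and these form a well-spread planar set.
\item For most slopes, only an exponentially small fraction of these words lie in crowded fibres of the projection.
\item By counting, almost every point uses such words rarely.
\item By counting again, a thin strip contains few squares of such points.
\end{enumerate}

Fix $\eta\in(0,1)$ and put $\eps=\eta^2/30$. For an integer $L$ let
$$\delta=m^{-L},\qquad L'=\lceil\alpha L\rceil,\qquad\text{so that}\quad \delta/n\leq n^{-L'}\leq\delta.$$
We take $L$ so large that $mn\leq\delta^{-\eps}$ and that Lemmas \ref{typical} and \ref{marstrand} hold. In this section, implicit constants depend only on $m$, $n$ and $s$.

\subsection{Typical words}
Let $A$ be the set of $a\in\Lambda^L$ such that, for each $r\leq L$, the suffix $a'$ of length $r$ satisfies
$$\PP(a')\geq\delta^\eps m^{-rd_1}.$$
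Let $W$ be the set of $(u,b)\in\Lambda^{L'}\times\Lambda'^{L'}$ such that $\PP(u)\geq\delta^\eps m^{-L'd_1}$ and, for each $r\leq L'$, the suffixes $u',b'$ of length $r$ satisfy
$$\PP(u',b')\geq\delta^\eps n^{-rd_2}\,\PP(u').$$
For $u\in\Lambda^{L'}$ define the planar set
$$F_u=\{(0.a,0.b):\ a\in A,\ (u,b)\in W\}.$$

\begin{lemma}\label{typical}
For large $L$ we have $\PP(A^c)+\PP(W^c)<\eps^2$ and
\begin{equation}\label{sizes}
|A|\leq\delta^{-d_1-\eps},\qquad |W|\leq\delta^{-\alpha d_1-d_2-3\eps}.
\end{equation}
Moreover, a ball of radius $\rho\geq\delta$ contains $O(\delta^{-2\eps}(\rho/\delta)^d)$ points of $F_u$.
\end{lemma}
\begin{proof}
By the Shannon--McMillan--Breiman theorem for $T^{-1}$, almost surely
$$\log\PP(x_{1-r}^0)=-rh_1+o(r),\qquad\log\PP(\omega_{1-r}^0)=-rh+o(r).$$
The largest of these errors over $r\leq L$ is $o(L)$, whereas $\log\delta^\eps=-\eps L\log m$. Hence $\PP(A)$ and $\PP(W)$ tend to $1$.

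Since probabilities add up to at most $1$, the words of $A$ have at most $\delta^{-\eps}m^{rd_1}$ different suffixes of length $r$. Likewise, at most $\delta^{-\eps}m^{L'd_1}$ words $u$ occur in $W$, and for each of them the words $b$ with $(u,b)\in W$ have at most $\delta^{-\eps}n^{rd_2}$ different suffixes of length $r$. Taking suffixes of full length gives (\ref{sizes}).

For the last claim we may assume $\rho\leq1$. Let $r\geq 0$ be least with $m^r\delta\geq\rho$. If $0.a$ lies in a given interval of length $2\rho$, there are at most three choices for the first $L-r$ digits of $a$. There are $O(\delta^{-\eps}(\rho/\delta)^{d_1})$ choices for the rest. In the same way there are $O(\delta^{-\eps}(\rho/\delta)^{d_2})$ choices for $b$.
\end{proof}

\subsection{Heavy triples}
For $\theta\in[-1,1]$ let $p_\theta(v)=v_1+sn^\theta v_2$. Put
$$C_0=3+2n|s|,\qquad M=\delta^{-(d-1)^+-\eta},$$
where $(d-1)^+=\max\{d-1,0\}$.

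\begin{definition}
Let $(a,u,b)\in A\times W$ and $z=(0.a,0.b)$. The triple is \emph{$\theta$-heavy} if more than $M$ points $z'\in F_u$ satisfy $|p_\theta(z'-z)|\leq C_0\delta$. Let $\Theta$ be the set of $\theta\in[-1,1]$ for which more than $\delta^{\eta/2}|A||W|$ triples are $\theta$-heavy.
\end{definition}

\begin{lemma}\label{marstrand}
For large $L$, the set $\Theta$ is a finite union of intervals of total length less than $\eps$.
\end{lemma}
\begin{proof}
For $v\in\RR^2$, the set of $\theta\in[-1,1]$ with $|p_\theta(v)|\leq C_0\delta$ is an interval, so $\Theta$ is a finite union of intervals. The length of that interval is $O(\min\{1,\delta/|v|\})$. Indeed, if $|v_1|>2n|s||v_2|$ then $|p_\theta(v)|$ is comparable to $|v|$, and otherwise $|\partial_\theta p_\theta(v)|$ is.

Fix a triple, and group the points $z'\in F_u$ according to the least $r\geq0$ with $|z'-z|\leq m^r\delta$. By Lemma \ref{typical},
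\begin{align*}
\int_{-1}^1\#\{z'\in F_u:\ |p_\theta(z'-z)|\leq C_0\delta\}\,d\theta
&=O\Big(\sum_{r=0}^{L+1}m^{-r}\delta^{-2\eps}m^{rd}\Big)\\
&=O\big(L\delta^{-2\eps-(d-1)^+}\big).
\end{align*}
By Markov's inequality, the triple is $\theta$-heavy for a set of $\theta$ of measure $O(L\delta^{\eta-2\eps})$. Summing over triples and using Markov's inequality again, we see that $\Theta$ has measure $O(L\delta^{\eta/2-2\eps})$. This tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Most steps are light}
From now on $L$ is fixed. For a number $\tau\in[0,1)$, to be chosen in Lemma \ref{exceptional}, and for $j\geq0$, put
$$l_j=\lfloor\tau+\alpha Lj\rfloor,\qquad\theta_j=\alpha Lj-l_j\in[-\tau,1-\tau).$$
Thus $l_0=0$, $l_{j+1}-l_j\leq L'$ and $n^{-l_j}=n^{\theta_j}\delta^j$. The words read at \emph{step} $j$ are
$$a_j=x_{Lj+1}^{Lj+L},\qquad u_j=x_{l_j+1}^{l_j+L'},\qquad b_j=y_{l_j+1}^{l_j+L'}.$$
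Call step $j$ \emph{exceptional} if $a_j\notin A$, $(u_j,b_j)\notin W$ or $\theta_j\in\Theta$. Any other step is \emph{heavy} if $(a_j,u_j,b_j)$ is $\theta_j$-heavy, and \emph{light} if it is not.

Let $Q_N(\omega)$ be the cylinder determined by $x_1^{LN}$ and $y_1^{l_N}$. Its image in the plane has diameter $O(\delta^N)$. By Theorem \ref{LY}, almost surely
\begin{equation}\label{mass}
\PP(Q_N(\omega))\leq\delta^{N(d-\eps)}
\end{equation}
for all large $N$.

\begin{lemma}\label{exceptional}
For some $\tau$ there is an event $\Omega_1$, with $\PP(\Omega_1)>1-\eps$, on which the exceptional steps have upper density less than $2\eps$.
\end{lemma}
\begin{proof}
For $\beta>0$, the map $(\tau,\omega)\mapsto(\{\tau+\beta\},T^{\lfloor\tau+\beta\rfloor}\omega)$ preserves $\mathrm{Leb}\times\PP$ on $[0,1)\times\Omega$. Apply Birkhoff's theorem with $\beta=L$ and with $\beta=\alpha L$. It shows that the sets $\{j:a_j\notin A\}$ and $\{j:(u_j,b_j)\notin W\}$ have densities for a.e.\ $(\tau,\omega)$, and that the sum of these densities has mean $\PP(A^c)+\PP(W^c)<\eps^2$. Fix $\tau$ for which its mean over $\omega$ is less than $\eps^2$. The sum is then less than $\eps$ with probability greater than $1-\eps$.

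Since $\alpha$ is irrational, $(\theta_j)$ is equidistributed in $[-\tau,1-\tau)$. By Lemma \ref{marstrand}, the set $\{j:\theta_j\in\Theta\}$ has density less than $\eps$.
\end{proof}

The next lemma takes the place of the double ergodic averages.

\begin{lemma}\label{heavy}
Almost surely on $\Omega_1$, the heavy steps have upper density at most $\eta/(1-\alpha)$.
\end{lemma}
\begin{proof}
Let $J=\lfloor\alpha N\rfloor$. Let $E_N$ be the event that (\ref{mass}) holds, at most $2\eps N$ of the steps $j<N$ are exceptional, and at least $\eta N$ of the steps $J\leq j<N$ are heavy. To $\omega\in E_N$ associate the list
$$(u_j,b_j)\quad\text{for }0\leq j<J,\qquad\qquad(a_j,u_j,b_j)\quad\text{for }J\leq j<N.$$
The words $u_j,b_j$ determine $\omega_1^{l_N}$, and the words $a_j$ determine $x_{LJ+1}^{LN}$. Since $LJ\leq l_N$, the list determines $Q_N(\omega)$.

We count the lists. There are $3^N\leq\delta^{-\eps N}$ ways to say which steps are exceptional, heavy or light. At a non-exceptional step there are at most $|W|$ possible entries if $j<J$, and at most $|A||W|$ if $j\geq J$. At a heavy step $j\geq J$ there are at most $\delta^{\eta/2}|A||W|$, because $\theta_j\notin\Theta$. At an exceptional step there are at most $m^L(mn)^{L'}\leq\delta^{-4}$. By (\ref{sizes}),
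$$|W|^N|A|^{N-J}\leq|A|\,\delta^{-N(d+4\eps)}.$$
As $\eta^2/2=15\eps$, the number of lists is at most
$$\delta^{-\eps N}\cdot|A|\,\delta^{-N(d+4\eps)}\cdot\delta^{15\eps N}\cdot\delta^{-8\eps N}=|A|\,\delta^{-N(d-2\eps)}.$$
Together with (\ref{mass}) this gives $\PP(E_N)\leq|A|\,\delta^{\eps N}$, so almost surely only finitely many $E_N$ occur.

Let $\chi(N)$ be the number of heavy steps $j<N$. We have shown that, almost surely on $\Omega_1$, $\chi(N)\leq\chi(\lfloor\alpha N\rfloor)+\eta N$ for all large $N$. The upper density $D$ of the heavy steps therefore satisfies $D\leq\alpha D+\eta$.
\end{proof}

\subsection{Counting squares in a strip}
Put $c=1+1/(1-\alpha)$. By Lemmas \ref{exceptional} and \ref{heavy} there are $N_0$ and an event $\Omega_2$, with $\PP(\Omega_2)>1-\eps$, on which the following holds for every $N\geq N_0$: the bound (\ref{mass}) is valid, and at most $c\eta N$ of the steps $j<N$ fail to be light.

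Let $I$ be an interval of length $\delta^N$, with $N\geq N_0$. We count the sequences $(a_j,b_j)_{j<N}$ that arise from points of $\Omega_2\cap\{Z\in I\}$. Each such sequence determines $Q_N$. First fix the set of light steps, in one of at most $2^N$ ways, and then choose the pairs $(a_j,b_j)$ in order.

The pairs with index less than $j$ determine $x_1^{Lj}$ and $y_1^{l_j}$. Hence they determine the number $Z_j=0.x_1^{Lj}+s\cdot 0.y_1^{l_j}$, which satisfies
\begin{equation}\label{expansion}
\big|Z-Z_j-\delta^jp_{\theta_j}(0.a_j,0.b_j)\big|\leq(1+n|s|)\,\delta^{j+1}.
\end{equation}
They also determine $u_j$ as soon as $l_j+L'\leq Lj$, which is the case for all $j$ from some $j_0$ on.

Suppose that step $j\geq j_0$ is light and that the earlier pairs have been chosen. Any two possible values $z,z'$ of $(0.a_j,0.b_j)$ lie in the same set $F_{u_j}$, and by (\ref{expansion})
$$|p_{\theta_j}(z'-z)|\leq\delta^{N-j}+2(1+n|s|)\delta\leq C_0\delta.$$
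The triple that gives $z$ is not $\theta_j$-heavy, so there are at most $M$ possible values. At any other step there are at most $m^Ln^{L'}\leq\delta^{-3}$. The number of sequences is thus at most $2^NM^N\delta^{-3(c\eta N+j_0)}$. Multiplying by (\ref{mass}), and using $d-(d-1)^+=\min\{1,d\}$, we obtain
$$\PP(\Omega_2\cap\{Z\in I\})\leq\delta^{-3j_0}\,|I|^{\gamma},\qquad\gamma=\min\{1,d\}-(3c+2)\eta.$$

Now let $\PP(Z\in E)>0$. If $\eta$ is small enough, then $\PP(\Omega_2\cap\{Z\in E\})>0$, and the mass distribution principle gives $\dim E\geq\gamma$. Letting $\eta\to0$ proves (\ref{goal}), and with it Theorem \ref{main}.\qed

\section{Gibbs measures}\label{secgibbs}
We now turn to Theorem \ref{chain}, so $\PP$ is a Gibbs measure. Nothing from Section \ref{secproj} will be used. Write $\ell_k=\lfloor\alpha k\rfloor$ and $\mathcal{Q}_k=\sigma(x_1^k,y_1^{\ell_k})$.

\subsection{Splitting the conditional measures}
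Let $\mathrm{H}$ denote Shannon entropy and $\mathrm{I}$ mutual information. From (\ref{gibbs}) we get $\PP(vw)\leq K^3\PP(v)\PP(w)$ for all words $v,w$. Hence the nondecreasing sequence $i_g=\mathrm{I}(x_1^g;\omega_{-\infty}^0)$ is bounded by $3\log K$.

\begin{lemma}\label{split}
Fix $r\geq1$ and let $a=x_{k+1}^{k+r}$ and $b=y_{\ell_k+1}^{\ell_k+r}$. Almost surely, the total variation distance between the conditional laws
$$\PP(a,b\mid\mathcal{Q}_k)\qquad\text{and}\qquad\PP(a\mid x_1^k)\,\PP(b\mid\mathcal{Q}_k)$$
tends to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $D_k\geq0$ be the relative entropy of the first law with respect to the second. Put $g=k-\ell_k-r$, which is positive for large $k$. By the chain rule, stationarity, and the fact that conditioning reduces entropy,
\begin{align*}
\EE D_k&=\mathrm{H}(a\mid x_1^k)+\mathrm{H}(b\mid\mathcal{Q}_k)-\mathrm{H}(a,b\mid\mathcal{Q}_k)\\
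&=\mathrm{H}(a\mid x_1^k)-\mathrm{H}(a\mid x_1^k,y_1^{\ell_k+r})\\
&\leq\mathrm{H}(x_{g+1}^{g+r}\mid x_1^g)-\mathrm{H}(x_{g+1}^{g+r}\mid x_1^g,\omega_{-\infty}^0)=i_{g+r}-i_g.
\end{align*}
These differences are summable over $g$. Each $g$ comes from boundedly many $k$, because $\alpha<1$. So $\sum_k\EE D_k<\infty$, and $D_k\to0$ almost surely. The lemma follows from Pinsker's inequality.
\end{proof}

\subsection{Double averages}
Let $p$ be the period of $\Gamma$. Then $\Gamma$ splits into $p$ clopen classes of equal measure, permuted cyclically by $T$. On each class $T^p$ is a mixing subshift of finite type, and the conditioned measure is Gibbs for $\sum_{i<p}\phi\circ T^i$. For a Gibbs measure on a mixing subshift, the measure of the intersection of two cylinders separated by a gap $g$ is $1+O(\lambda^g)$ times the product of their measures, for some $\lambda<1$ \cite[Chapter 1]{Bow}. Write $\overline F$ for the conditional expectation of $F$ given the class. It follows that, for some $\lambda<1$ and every $F$ depending on finitely many coordinates,
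\begin{equation}\label{mixing}
\big\|\EE[F-\overline F\mid\omega_{-\infty}^{-g}]\big\|_\infty=O_F(\lambda^g).
\end{equation}

On $[0,1)\times\Omega\times\Omega$ consider the invertible map
$$U(t,\omega,\omega')=(\{t+\alpha\},\,T\omega,\,T^{\lfloor t+\alpha\rfloor}\omega'),$$
which preserves $\mathrm{Leb}\times\PP\times\PP$. Each integer is a value of $k\mapsto\lfloor t+\alpha k\rfloor$ at most $\lceil1/\alpha\rceil$ times. So for bounded $F\geq0$ and $q\geq1$, Birkhoff's theorem gives, almost surely,
\begin{equation}\label{birkhoff}
\limsup_N\frac1N\sum_{j<N}\Big(F(T^{qj}\omega)+F(T^{\lfloor t+\alpha qj\rfloor}\omega)\Big)\leq3q\,\EE F.
\end{equation}

\begin{lemma}\label{double}
Let $\Psi(t,\omega,\omega')=f(t)F(\omega)G(\omega')$, with $f\in C[0,1]$ and $F,G$ bounded and measurable. Fix $t\in[0,1)$ and $q\geq1$. If $\omega$ and $\omega'$ have law $\PP$ and are either equal or independent, then almost surely
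$$\frac1N\sum_{j<N}\Psi(U^{qj}(t,\omega,\omega'))\to\Big(\int_0^1 f\Big)\cdot\EE G\cdot\frac1p\sum_{i<p}\overline F(T^{qi}\omega).$$
If $q$ is coprime to $p$, this limit is the integral of $\Psi$ against $\mathrm{Leb}\times\PP\times\PP$. In particular, $U$ is ergodic.
\end{lemma}
\begin{proof}
By (\ref{birkhoff}) and approximation in $L^1$, we may assume that $F$ and $G$ depend on finitely many coordinates. With $\ell(k)=\lfloor t+\alpha k\rfloor$, put
$$V_k=(F-\overline F)(T^k\omega)\,G(T^{\ell(k)}\omega'),\qquad V_k'=\overline F(T^k\omega)\,(G-\overline G)(T^{\ell(k)}\omega').$$
Let $0\leq k<k'$. In $V_kV_{k'}$, all factors except $(F-\overline F)(T^{k'}\omega)$ depend only on coordinates up to $\max\{k,\ell(k')\}+O(1)$. In $V'_kV'_{k'}$, all factors except $(G-\overline G)(T^{\ell(k')}\omega')$ depend only on coordinates up to $\ell(k)+O(1)$, since $\overline F(T^k\omega)$ and $\overline F(T^{k'}\omega)$ are functions of the class of $\omega$. Conditioning on these coordinates and using (\ref{mixing}), we get
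$$\EE V_kV_{k'}=O(\lambda^{(1-\alpha)(k'-k)}),\qquad\EE V'_kV'_{k'}=O(\lambda^{\alpha(k'-k)}).$$
Hence $\sum_{j<N}f(\{t+\alpha qj\})(V_{qj}+V'_{qj})$ has second moment $O(N)$. By Chebyshev's inequality and the Borel--Cantelli lemma, it is almost surely $o(N)$ along the squares. Its terms are bounded, so the same holds along all $N$.

We may therefore replace $F$ and $G$ by $\overline F$ and $\overline G$. On the progression $j\equiv i\pmod p$, the factor $\overline F(T^{qj}\omega)$ is constant. The product of the other two factors is a Riemann integrable function of $t+\alpha qj$ modulo $p$, with mean $(\int f)\,\EE G$. This sequence is equidistributed modulo $p$, which gives the limit.

Ergodicity of $U$ follows from the independent case with $q=1$, because the functions $\Psi$ span a dense subspace of $L^2$.
\end{proof}

\section{The CP-chain}\label{secchain}
\subsection{Definitions}
We use the approximate squares of \cite{HS,FFS,Alm}. For $t\in[0,1)$ let $S_t=\mathrm{diag}(n^{-t/2},n^{t/2})$ and $R_t=S_t([0,1)^2)$. The partition operator $\Delta$ cuts a box homothetic to $R_t$ into $m$ equal columns and, if $t+\alpha\geq1$, also into $n$ equal rows. The pieces are homothetic to $R_{\{t+\alpha\}}$. Starting from $R_0$, the box $\Delta^k(z)$ of generation $k$ containing $z=(X,Y)$ consists of the points with digits $x_1^k$ and $y_1^{\ell_k}$.

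For a box $B$ homothetic to $R_t$, put $B^*=R_t$ and let $T_B$ be the homothety taking $B$ onto $B^*$. The magnification of a measure $\nu$ is $\nu^B=T_B(\nu|_B)/\nu(B)$.

\begin{definition}
A \emph{CP-chain} is a stationary Markov process $(B_k,\nu_k)$, with $\nu_k$ a probability measure on $B_k^*$, that moves from $(B,\nu)$ to $(E,\nu^E)$ with probability $\nu(E)$, for $E\in\Delta(B^*)$. Its \emph{measure component} $\hat Q$ is the law of $\nu_0$. The measure $\mu$ \emph{generates} the chain if, for $\mu$-a.e.\ $z$, the distributions
\begin{equation}\label{scenery}
\frac1N\sum_{j<N}\delta_{\mu^{\Delta^{qj}(z)}}
\end{equation}
converge weakly for every $q\geq1$, and the limit for $q=1$ is $\hat Q$.
\end{definition}

\subsection{Construction and ergodicity}
Let $\nu^1_\omega$ be the conditional law of $X$ given $x_{-\infty}^0$. Let $\nu^2_\omega$ be the conditional law of $Y$ given $x_{-\infty}^\infty$ and $y_{-\infty}^0$. On the space $[0,1)\times\Omega\times\Omega$, with the measure $\mathrm{Leb}\times\PP\times\PP$, define
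\begin{equation}\label{Phi}
\Phi(t,\omega,\omega')=S_t(\nu^1_\omega\times\nu^2_{\omega'}).
\end{equation}
This is the conditional law of $\zeta=S_t(X(\omega),Y(\omega'))$ given the $\sigma$-algebra $\mathcal{F}$ generated by $t$, the digits $x_i$ with $i\leq0$, all the digits $x'_i$, and the digits $y'_i$ with $i\leq0$.

Let $E$ be the piece of $\Delta(R_t)$ that contains $\zeta$. Given $t$, knowing $E$ is the same as knowing $x_1$ and, if $t+\alpha\geq1$, also $y'_1$. Hence $U^{-1}\mathcal{F}=\mathcal{F}\vee\sigma(E)$ and $\zeta\circ U=T_E\zeta$. Since $\Phi\circ U$ is the conditional law of $\zeta\circ U$ given $U^{-1}\mathcal{F}$, it follows that $\Phi\circ U=\Phi^E$.

Now put $(B_k,\nu_k)=(E\circ U^{k-1},\Phi\circ U^k)$ for $k\in\ZZ$. This process is stationary, and its states at times $k\leq0$ are $\mathcal{F}$-measurable. Given $\mathcal{F}$, the next state is $(E_0,\nu_0^{E_0})$ with probability $\nu_0(E_0)$, for each piece $E_0$ of $B_0^*=R_t$. So it is a CP-chain, and $\hat Q$ is the law of $\Phi$. It is ergodic because $U$ is.

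\subsection{Genericity}
Let $\varrho$ be the Kantorovich distance between measures, which metrizes weak convergence on compact sets. For $z=(X,Y)$ we have $\mu^{\Delta^k(z)}=S_{\{\alpha k\}}\sigma_k$, where $\sigma_k$ is the conditional law of $(X\circ T^k,Y\circ T^{\ell_k})$ given $\mathcal{Q}_k$.

Let $\nu^1_{k,\omega}$ be the conditional law of $X$ given $x_{1-k}^0$, and let $\nu^2_{k,\omega}$ be that of $Y$ given $x_{1-\ell_k}^{k-\ell_k}$ and $y_{1-\ell_k}^0$. Lemma \ref{split}, applied for every $r$, gives
$$\varrho\big(\sigma_k,\ \nu^1_{k,T^k\omega}\times\nu^2_{k,T^{\ell_k}\omega}\big)\to0\quad\text{almost surely}.$$
Both sequences of conditioning $\sigma$-algebras increase with $k$. By the martingale convergence theorem, $\nu^i_{k,\omega}\to\nu^i_\omega$ almost surely, for $i=1,2$. So the bounded functions
$$F_{k_0}(\omega)=\sup_{k\geq k_0}\ \max_{i=1,2}\ \varrho(\nu^i_{k,\omega},\nu^i_\omega)$$
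satisfy $\EE F_{k_0}\to0$ as $k_0\to\infty$. As in Maker's ergodic theorem \cite{Mak}, we apply (\ref{birkhoff}) to $F_{k_0}$ and let $k_0\to\infty$. The maps $S_t$ are uniformly Lipschitz, so almost surely
\begin{equation}\label{close}
\frac1N\sum_{j<N}\varrho\Big(\mu^{\Delta^{qj}(z)},\ \Phi\big(U^{qj}(0,\omega,\omega)\big)\Big)\to0.
\end{equation}

Finally, let $\psi$ be a continuous function on the compact space of probability measures on $[0,1]\times[0,\sqrt n]$. Then $\psi\circ\Phi$ is a continuous function of $(t,\nu^1_\omega,\nu^2_{\omega'})$, with $t$ ranging over $[0,1]$. By the Stone--Weierstrass theorem it is a uniform limit of sums of functions $\Psi$ as in Lemma \ref{double}. That lemma, with $t=0$ and $\omega'=\omega$, together with (\ref{close}), shows that the integral of $\psi$ against (\ref{scenery}) converges almost surely. When $q$ is coprime to $p$, and in particular when $q=1$, the limit is $\int\psi\,d\hat Q$. Letting $\psi$ run through a countable dense set completes the proof of Theorem \ref{chain}.\qed

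\section{Concluding remarks}
If $\Gamma$ is mixing, the proof shows that (\ref{scenery}) converges to the same distribution $\hat Q$ for every $q$. If $\Gamma$ is only transitive, the limit for $q>1$ may depend on $z$, but only through its cyclic class. This dependence cannot be removed. For the measure carried by the two points with $y\equiv0$ and $x=0101\dots$ or $x=1010\dots$, the two limits for $q=2$ are different.

It was asked in \cite{Alm} whether these results extend beyond Gibbs measures. Theorem \ref{main} answers this for projections. For the generation of CP-chains, our argument uses the Gibbs property only through the boundedness of $(i_g)$ and through (\ref{mixing}). We make no claim about CP-chains for general ergodic measures.

\begin{thebibliography}{99}
\bibitem{Alm} J.~I. Almarza. CP-chains and dimension preservation for projections of $(\times m,\times n)$-invariant Gibbs measures. \emph{Adv. Math.} 304 (2017). arXiv:1410.5086.
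\bibitem{BKPW} B. B\'ar\'any, A. K\"aenm\"aki, A. Py\"or\"al\"a and M. Wu. Scaling limits of self-conformal measures. Preprint, 2023.
\bibitem{Bow} R. Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.
\bibitem{Fal} K. Falconer. \emph{Techniques in Fractal Geometry}. Wiley, 1997.
\bibitem{FH} D.-J. Feng and H. Hu. Dimension theory of iterated function systems. \emph{Comm. Pure Appl. Math.} 62 (2009), 1435--1500.
\bibitem{FFS} A. Ferguson, J.~M. Fraser and T. Sahlsten. Scaling scenery of $(\times m,\times n)$ invariant measures. \emph{Adv. Math.} 268 (2015), 564--602.
\bibitem{FJS} A. Ferguson, T. Jordan and P. Shmerkin. The Hausdorff dimension of the projections of self-affine carpets. \emph{Fund. Math.} 209 (2010), 193--213.
\bibitem{Fur} H. Furstenberg. Intersections of Cantor sets and transversality of semigroups. In \emph{Problems in Analysis}, Princeton Univ. Press, 1970, 41--59.
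\bibitem{GMR} D. Glasscock, J. Moreira and F.~K. Richter. A combinatorial proof of a sumset conjecture of Furstenberg. \emph{Combinatorica} 43 (2023). arXiv:2107.10605.
\bibitem{HS} M. Hochman and P. Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175 (2012), 1001--1059.
\bibitem{JR} T. Jordan and A. Rapaport. Dimension of ergodic measures projected onto self-similar sets with overlaps. \emph{Proc. Lond. Math. Soc.} 122 (2021). arXiv:1908.00271.
\bibitem{Kau} R. Kaufman. On Hausdorff dimension of projections. \emph{Mathematika} 15 (1968), 153--155.
\bibitem{KP} R. Kenyon and Y. Peres. Measures of full dimension on affine-invariant sets. \emph{Ergodic Theory Dynam. Systems} 16 (1996), 307--323.
\bibitem{Mak} P.~T. Maker. The ergodic theorem for a sequence of functions. \emph{Duke Math. J.} 6 (1940), 27--30.
\bibitem{PS} Y. Peres and P. Shmerkin. Resonance between Cantor sets. \emph{Ergodic Theory Dynam. Systems} 29 (2009), 201--221.
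\bibitem{Pyo} A. Py\"or\"al\"a. The dimension of projections of planar diagonal self-affine measures. arXiv:2410.03401.
\end{thebibliography}
\end{document}
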